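\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{mathrsfs}
\usepackage[english]{babel}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}

\newcommand{\llbracket}{[\negthinspace[}
\newcommand{\rrbracket}{]\negthinspace]}
\newcommand{\llpar}{(\negthinspace(}
\newcommand{\rrpar}{)\negthinspace)}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cC}{\mathscr{C}}
\newcommand{\cX}{\mathscr{X}}
\newcommand{\cY}{\mathscr{Y}}
\newcommand{\cZ}{\mathscr{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Spec}{\mathrm{Spec}\,}
\newcommand{\red}{\mathrm{red}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\weight}{\mathrm{wt}}
\newcommand{\Sk}{\mathrm{Sk}}
\newcommand{\snc}{\mathrm{snc}}

\numberwithin{equation}{subsection}
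\newcommand{\sss}{\par\vspace{5pt}\noindent
  \refstepcounter{equation}{\bfseries(\theequation)}\ }

\begin{document}
\title{The essential skeleton via logarithmic vector fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this note, we give an elementary proof of the theorem of Nicaise and Xu
that identifies the essential skeleton of a degeneration with the skeleton
of a good minimal $dlt$-model. We work directly from the definitions of the
two skeleta. The argument needs no resolution of singularities, no analytic
maximum principle, and no weights at non-divisorial points. Its main step
recognizes monomial valuations by their stability under logarithmic vector
fields.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Let $k$ be a field of characteristic zero, and let $X$ be a smooth and
proper family of varieties over a punctured $k$-curve. Completing the curve
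at the puncture, we obtain a variety $X_K$ over $K=k\llpar t\rrpar$ and its
Berkovich analytification $X_K^{\an}$. A non-zero pluricanonical form
$\omega$ on $X_K$ assigns a rational weight to each divisorial point of
$X_K^{\an}$. The closure of the set of divisorial points of smallest weight
is the Kontsevich--Soibelman skeleton $\Sk(X_K,\omega)$, and the union of
these sets is the essential skeleton $\Sk(X_K)$ \cite{KoSo,MuNi}. On the
other hand, a $dlt$-model $\cX$ of $X$ has a skeleton $\Sk(\cX)$, which
realizes the dual complex of its special fiber as a space of monomial
valuations. The main result of Nicaise and Xu \cite[3.3.3]{NiXu} says that
$\Sk(X_K)=\Sk(\cX)$ if $\cX$ is a good minimal model, and that any set of
forms generating a log pluricanonical bundle on $\cX$ is enough to cover
this space. We reprove both assertions in Theorem \ref{thm-ess}, under the
same hypotheses.

The proof in \cite{NiXu} builds on two results of Musta\c{t}\u{a} and
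Nicaise: the weight function extends to all of $X_K^{\an}$ and increases
strictly away from the skeleton of an $snc$-model \cite[4.4.5]{MuNi}, and
$\Sk(X_K,\omega)$ can be computed on a proper $snc$-model
\cite[4.5.5]{MuNi}. Points centered outside the $snc$ locus of $\cX$ are then
excluded by means of a log resolution and a maximum principle, which comes
from \cite[7.4.1]{dJ} and \cite[2.4.4]{berkbook}. The extensions to models
over $k\llbracket t\rrbracket$ in \cite{KNX} and to pairs in
\cite[5.1.7]{BrMa} also go through a resolution. Boucksom and Jonsson
\cite[\S5]{BoJo} recast the subject in terms of a log discrepancy function,
extended to the analytic space by means of $snc$-models, whose zero locus is
the skeleton of a $dlt$-model. A recent account of the latter fact, again by
log resolution, is \cite[2.3]{BlLi}.

Our proof uses none of these results. It has two steps, and weights are only
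evaluated at divisorial points. The first step is local. In coordinates
$z_1,\ldots,z_n$, the weight of $\bigwedge dz_i/z_i$ at a divisorial
valuation $v$ is the valuation of a determinant with integral entries. It is
therefore non-negative, and it is zero exactly when the vector fields
$z_i\partial/\partial z_i$ never decrease $v$. Polynomials in these vector
fields isolate the terms of a power series, so this condition forces $v$ to
be monomial. The second step is to replace $\omega$ by a form
$t^a\omega^{\otimes b}$ that extends to a section of a log pluricanonical
bundle on the model and does not vanish on the whole special fiber. The
weight is then a sum of two non-negative terms, and its minimal locus can be
read off. This computes $\Sk(X_K,\omega)$ on an arbitrary $dlt$-model
(Proposition \ref{prop-KS}), and gives both inclusions in the theorem at
once. In our setting, the computation on $snc$-models in \cite[4.5.5]{MuNi}
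thus becomes a special case rather than an input. Apart from textbook
algebraic geometry, we only rely on the construction of divisorial and
monomial points, recalled in Section \ref{sec-models}.

Several of these ideas have antecedents. The splitting of the weight into a
log discrepancy and an order of vanishing is implicit in \cite{NiXu} and
explicit in \cite{BoJo}, and the statement of our Proposition
\ref{prop-dlt} is well known; see \cite{BoJo,BlLi}. Measuring forms against
a lattice of logarithmic differentials is the point of view of Temkin
\cite{temkin}, who finds the skeleton of a torus as the extremal locus of
$\bigwedge dz_i/z_i$. Lemma \ref{lemm:euler} adapts the classical proof that
an ideal stable under Euler operators is monomial. It is an infinitesimal
counterpart of the use of torus actions in \cite{berkbook,thuillier}.
Finally, rescaling by a power of $t$ is customary for volume forms on
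semi-stable models, as in the proof of \cite[4.1.10]{NiXu}. The contribution
of this note is to show that these elementary devices suffice for the whole
theorem.

\subsection*{Terminology and conventions}
Our notation is that of \cite{NiXu}, and our terminology on singularities of
pairs is that of \cite{Kol13}. We put $R=k\llbracket t\rrbracket$. All the
points $x\in X_K^{\an}$ that we consider are real valuations $v_x$ on the
function field of $X_K$ extending the $t$-adic valuation on $K$; thus
$v_x(t)=1$. Pluricanonical forms are regular unless they are called rational.

\section{Models and skeleta}\label{sec-models}

\subsection{Reminders on $dlt$-models}
\sss We fix a connected smooth $k$-curve $\cC$, a point $s\in\cC(k)$ and a
local parameter $t$ at $s$, which identifies $\widehat{\cO}_{\cC,s}$ with
$R$. We are free to shrink $\cC$ around $s$, so we assume that $t$ is regular
on $\cC$, that $s$ is its only zero, and that $dt$ vanishes nowhere. Let $X$
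be smooth and proper over $C=\cC\setminus\{s\}$, with geometrically connected
fibers. We write $F$ for the function field of $X$ and $n$ for its
transcendence degree over $k$. A {\em model} of $X$ is a flat separated
$\cC$-scheme of finite type $\cY$ whose restriction to $C$ is identified
with $X$. Models of $X_K$ over $R$ are defined in the same way.

\sss\label{sss:bc} A model $\cY$ and its base change $\cY_R$ agree modulo
every power of $t$. Hence they have the same special fiber $\cY_s$ and the
same completed local rings along $\cY_s$. Dimension, depth and regularity of
a local ring can be read from its completion, and $X_K$ is smooth. So if
$\cY$ is regular, or normal, then so is $\cY_R$ (for normality, use Serre's
criterion).

Exterior multiplication by $dt$ identifies relative canonical forms on $X/C$
with $n$-forms on $X/k$. For regular $\cY$, it identifies $\omega_{\cY/\cC}$
with $\Omega^n_{\cY/k}$, and this line bundle pulls back to
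$\omega_{\cY_R/R}$. The order of a rational pluricanonical form on $X$ along
a component of $\cY_s$ can therefore be computed with any of these three
bundles.

\sss\label{sss:dlt} Let $\cX$ be a normal proper model and set
$D=(\cX_s)_{\red}$. We write $\cX^{\snc}$ for the open locus where $\cX$ is
regular and $D$ has strict normal crossings. It contains the generic points
of $D$. For $m>0$, let $\cL_m=\cO_{\cX}(mK_{\cX}+mD)$ be the sheaf of rational
$m$-pluricanonical forms $\theta$ with $\mathrm{div}_{\cX}(\theta)+mD\geq 0$.
We use the same symbol for its pullback to $\cX_R$.

Suppose that $\cL_m$ is invertible for some $m$. Let $E$ be a prime divisor
on a normal variety with a birational morphism to $\cX$, let $\xi\in\cX$ be
the image of its generic point, and let $\theta$ generate $\cL_m$ at $\xi$.
The {\em log discrepancy} of $E$ with respect to $(\cX,D)$ is
$$1+\frac{1}{m}\ord_E(\theta).$$
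One calls $\cX$ a {\em $dlt$-model} if this number is non-negative for every
$E$, and positive whenever $\xi\notin\cX^{\snc}$. In other words, $(\cX,D)$ is
log canonical and all of its log canonical centers meet $\cX^{\snc}$
\cite[2.3.1]{NiXu}. A $dlt$-model is {\em good minimal} if it is
$\Q$-factorial and $K_{\cX}+D$ is semi-ample over $\cC$.

\subsection{Divisorial points and weights}
\sss Let $\cZ$ be an $R$-model of $X_K$ that is regular at the generic point
of a component $E$ of its special fiber, and let $N$ be the multiplicity of
$E$ in that fiber. The valuation $v_x=N^{-1}\ord_E$ is the {\em divisorial
point} $x$ associated with $(\cZ,E)$. The {\em weight} at $x$ of a non-zero
rational $m$-pluricanonical form $\omega$ on $X_K$ is
$$\weight_\omega(x)=\frac{\ord_E(\omega)+m}{N},$$
where $\omega$ is regarded as a rational section of
$\omega_{\cZ/R}^{\otimes m}$. This only involves the local ring of $\cZ$ at
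the generic point of $E$, which is the valuation ring of $v_x$. For a non-zero
rational function $g$ and an integer $b>0$, we clearly have
\begin{equation}\label{eq-scale}
\weight_{g\omega^{\otimes b}}(x)=v_x(g)+b\,\weight_\omega(x).
\end{equation}

\sss\label{sss:KS} If $\omega$ is regular on $X_K$, then $\Sk(X_K,\omega)$ is
by definition the closure of the set of divisorial points at which
$\weight_\omega$ attains its infimum over all divisorial points; see
\cite[4.5.1]{MuNi} or the proof of \cite[4.1.9]{NiXu}. (The closure may be
taken in $X_K^{\an}$ or in its subspace of valuations on the function field;
our proof gives the same answer in both.) By \eqref{eq-scale},
$$\Sk(X_K,t^a\omega^{\otimes b})=\Sk(X_K,\omega)$$
for all integers $a$ and $b>0$. The {\em essential skeleton} is
$\Sk(X_K)=\bigcup_\omega\Sk(X_K,\omega)$, with $\omega$ ranging over the
non-zero pluricanonical forms on $X_K$.

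The $dlt$ condition concerns divisors over $\cX$, while divisorial points are
defined over $R$. The following standard lemma reconciles the two.

\begin{lemma}\label{lemm:alg}
Let $\cX$ be a proper model of $X$. Every divisorial point $x$ of $X_K^{\an}$
is associated with a pair $(\cY_R,E)$, where $\cY$ is a regular model of $X$
with a morphism of models $\cY\to\cX$.
\end{lemma}
\begin{proof}
Let $A$ be the local ring of $\cX_R$ at the center of $v_x$. The valuation
ring $W$ of $v_x$ is a localization of a subalgebra $R[b_1,\ldots,b_\ell]$.
Write $b_i=f_i/f_0$ with $f_0,\ldots,f_\ell\in A$, and take an integer
$M>v_x(f_0)$. Since $\cX$ and $\cX_R$ agree modulo $t^M$, the ideal
$(f_0,\ldots,f_\ell,t^M)$ of $A$ is generated by a coherent ideal on $\cX$
containing $t^M$. Let $\cY\to\cX$ be the blow-up of this coherent ideal.
Blowing up commutes with flat base change, so
$$B=A[b_1,\ldots,b_\ell,t^M/f_0]$$
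is the ring of a chart of $\cY\times_{\cX}\Spec A$. As
$R[b_1,\ldots,b_\ell]\subset B\subset W$, the ring $W$ is a localization of
$B$. Thus $W=\cO_{\cY_R,\zeta}$ for a point $\zeta\in\cY_s$. By
\eqref{sss:bc}, $\cO_{\cY,\zeta}$ is a discrete valuation ring as well. It
remains to replace $\cY$ by its regular locus and to let $E$ be the closure
of $\zeta$.
\end{proof}

\subsection{The skeleton of a $dlt$-model}
\sss\label{sss:mon} Let $\cX$ be a $dlt$-model. We call
$\xi\in\cX_s^{\snc}$ a {\em stratum point} if local equations
$z_1,\ldots,z_c$ of the components of $D$ through $\xi$ generate the maximal
ideal of $\cO_{\cX,\xi}$. These are the generic points of the intersections
of components of $\cX_s^{\snc}$, so there are finitely many. A choice of
coefficient field $\kappa$ identifies the common completion of
$\cO_{\cX,\xi}$ and $\cO_{\cX_R,\xi}$ with
$\kappa\llbracket z_1,\ldots,z_c\rrbracket$. Let $N_i$ be the multiplicity of
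$\{z_i=0\}$ in $\cX_s$. For each $\alpha\in\R_{>0}^c$ with
$\sum N_i\alpha_i=1$, the formula
\begin{equation}\label{eq-mon}
v\Big(\sum_{\beta\in\N^c}a_\beta z^\beta\Big)
=\min\{\alpha\cdot\beta\mid a_\beta\neq0\}\qquad(a_\beta\in\kappa)
\end{equation}
defines a point of $X_K^{\an}$ with center $\xi$, independent of the choice
of $\kappa$ and of the local equations \cite[2.4.6]{MuNi}. These
{\em monomial points} form the open face $\sigma^\circ_\xi$, and $\Sk(\cX)$
is defined as the union of the open faces.

\sss\label{sss:face} The monomial point depends continuously on $\alpha$.
Allowing some of the $\alpha_i$ to be zero, one obtains a compact simplex
$\sigma_\xi\subset\Sk(\cX)$, the closure of $\sigma_\xi^\circ$
\cite[2.4.9 and 3.1.4]{MuNi}. The points with $\alpha\in\Q^c$ are divisorial,
since they come from weighted blow-ups; see also \cite[2.4.11]{MuNi}. Hence
the divisorial points of $\sigma^\circ_\xi$ are dense in $\sigma_\xi$.

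\section{The essential skeleton}

\subsection{Logarithmic vector fields}
\sss\label{sss:coord} By {\em coordinates} at a regular point of codimension
$c$ on a model of $X$, we mean a regular system of parameters
$z_1,\ldots,z_c$ in its local ring $\cO$, followed by units
$z_{c+1},\ldots,z_n$ that lift a transcendence basis of the residue field
over $k$. Since $k$ has characteristic zero, the conormal sequence and
Nakayama's lemma show that $dz_1,\ldots,dz_n$ is a basis of
$\Omega^1_{\cO/k}$. The partial derivatives thus preserve $\cO$. We set
$$\delta_i=z_i\frac{\partial}{\partial z_i},\qquad
\eta=\frac{dz_1}{z_1}\wedge\cdots\wedge\frac{dz_n}{z_n}.$$

Throughout this subsection, $\cX$ is a $dlt$-model, $x$ is a divisorial point
with center $\xi\in\cX_s$, and $\cO=\cO_{\cX,\xi}$. We choose $(\cY,E)$ as in
Lemma \ref{lemm:alg}.

\begin{lemma}\label{lemm:det}
Assume that $\cX$ is regular at $\xi$, and choose coordinates there. Then
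$\weight_\eta(x)\geq0$, and equality holds if and only if
\begin{equation}\label{eq-stable}
v_x(\delta_if)\geq v_x(f)\quad\text{for all $f\in\cO$ and $1\leq i\leq n$.}
\end{equation}
\end{lemma}
\begin{proof}
Let $V\subset F$ be the local ring of $\cY$ at the generic point of $E$, and
let $y_1,\ldots,y_n$ be coordinates at that point, so that $y_1$ is a
uniformizer. The free module
$$\Lambda=\bigoplus_{j=1}^nV\,\frac{dy_j}{y_j}\subset\Omega^1_{F/k}$$
contains $df/f$ for every $f\in F^\times$, because $f$ is a unit of $V$ times
a power of $y_1$. As $F$ is the fraction field of $\cO$, it follows that
$\Lambda$ is generated by the forms $df/f$ with $0\neq f\in\cO$.

The form $\bigwedge dy_j/y_j$ has a simple pole along $E$, so its weight at
$x$ is zero. Therefore $\weight_\eta(x)=v_x(J)$, where $J\in V$ is the
determinant of the elements $dz_i/z_i$ of $\Lambda$ in the basis
$(dy_j/y_j)$. This number is non-negative, and it is zero if and only if the
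$dz_i/z_i$ generate $\Lambda$. In view of the identity
$$\frac{df}{f}=\sum_{i=1}^n\frac{\delta_if}{f}\,\frac{dz_i}{z_i},$$
this happens if and only if all the quotients $\delta_if/f$ lie in $V$.
\end{proof}

\begin{lemma}\label{lemm:euler}
Assume that $\xi$ is a stratum point, and choose coordinates at $\xi$ such
that $D$ is given by $z_1\cdots z_c=0$. Then \eqref{eq-stable} holds if and
only if $x\in\sigma_\xi^\circ$.
\end{lemma}
\begin{proof}
By Hensel's lemma, we can write
$\widehat{\cO}=\kappa\llbracket z_1,\ldots,z_c\rrbracket$ with $\kappa$ a
finite extension of $k(z_{c+1},\ldots,z_n)$. The numbers $\alpha_i=v_x(z_i)$
are positive for $i\leq c$, so $v_x$ extends by continuity from
$\cO_{\cX_R,\xi}$ to $\widehat{\cO}$, with values in $[0,+\infty]$. The
$\delta_i$ also extend by continuity, and \eqref{eq-stable} holds on $\cO$ if
and only if it holds on $\widehat{\cO}$. For
$f=\sum a_\beta z^\beta\in\widehat{\cO}$, let $v(f)$ be the value given by
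\eqref{eq-mon}. Both $a_\beta z^\beta$ and $\delta_i(a_\beta z^\beta)$ are
divisible by $z^\beta$, so that
$$v_x(f)\geq v(f)\qquad\text{and}\qquad v_x(\delta_if)\geq v(f).$$
If $x\in\sigma_\xi^\circ$, that is, if $v_x=v$, then the second inequality is
\eqref{eq-stable}.

Conversely, assume \eqref{eq-stable}. For $i\leq c$, the derivation
$\delta_i$ kills $k(z_{c+1},\ldots,z_n)$, and hence $\kappa$. Thus for every
$P\in\Q[T_1,\ldots,T_c]$ we have
$$P(\delta_1,\ldots,\delta_c)f=\sum_\gamma P(\gamma)a_\gamma z^\gamma.$$
By \eqref{eq-stable}, and because $v_x$ is trivial on $\Q^\times$, the value
of $v_x$ on this series is at least $v_x(f)$. Fix $\beta$ with
$a_\beta\neq0$. For each $M$, interpolation gives a polynomial $P$ with
$P(\beta)=1$ that vanishes at all the other $\gamma\in\N^c$ of total degree at
most $M$. The resulting series converge to $a_\beta z^\beta$ as $M\to\infty$,
so that $\alpha\cdot\beta\geq v_x(f)$. Taking the minimum over $\beta$ yields
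$v(f)\geq v_x(f)$, and therefore $v_x=v$.
\end{proof}

\begin{prop}\label{prop-dlt}
Suppose that $\cL_m$ is invertible, and let $\theta$ generate its stalk at
$\xi\in\cX$. Then $\weight_\theta(x)\geq0$, with equality if and only if
$x\in\Sk(\cX)$.
\end{prop}
\begin{proof}
By definition, $\weight_\theta(x)$ is a positive multiple of the log
discrepancy of $E$. If $\xi\notin\cX^{\snc}$, then this number is positive by
\eqref{sss:dlt}, and $x\notin\Sk(\cX)$.

If $\xi\in\cX^{\snc}$, choose coordinates at $\xi$ such that $D$ is given by
$z_1\cdots z_q=0$, with $q\leq c$. Up to a unit,
$\theta=(z_{q+1}\cdots z_c\,\eta)^{\otimes m}$, whence
$$\frac1m\weight_\theta(x)=\weight_\eta(x)+\sum_{i=q+1}^cv_x(z_i).$$
Every term $v_x(z_i)$ in the sum is positive. By Lemma \ref{lemm:det}, the
right hand side is non-negative, and it is zero if and only if $q=c$ and
\eqref{eq-stable} holds. The equality $q=c$ means that $\xi$ is a stratum
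point, so we conclude by Lemma \ref{lemm:euler}.
\end{proof}

\subsection{Kontsevich--Soibelman skeleta on a $dlt$-model}
\sss Let $\cX$ be a $dlt$-model. We say that an $m$-pluricanonical form
$\omega$ on $X_K$ is {\em normalized} on $\cX$ if $\cL_m$ is invertible and
$\omega$ extends to a global section of $\cL_m$ on $\cX_R$ that generates
$\cL_m$ at some point of $\cX_s$. We write $\omega(\xi)\neq0$ to indicate that
this section generates $\cL_m$ at $\xi$.

\begin{prop}\label{prop-KS}
Let $\cX$ be a $dlt$-model of $X$, and let $\omega$ be a non-zero
$m$-pluricanonical form on $X_K$.
\begin{enumerate}
\item\label{it:norm} There are integers $a$ and $b>0$ such that
$t^a\omega^{\otimes b}$ is normalized on $\cX$.
\item\label{it:faces} If $\omega$ is normalized on $\cX$, then
$\Sk(X_K,\omega)$ is the union of the faces $\sigma_\xi$ over the stratum
points $\xi$ with $\omega(\xi)\neq0$.
\end{enumerate}
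\end{prop}
\begin{proof}
\eqref{it:norm} Write $\cX_s=\sum N_jE_j$, let $x_j$ be the divisorial point
associated with $(\cX_R,E_j)$, and set $w=\min_j\weight_\omega(x_j)\in\Q$.
Choose $b>0$ such that $\cL_{bm}$ is invertible and $a=-bw$ is an integer. As
a rational section of $\cL_{bm}$, the form $t^a\omega^{\otimes b}$ has order
$$aN_j+b\,\ord_{E_j}(\omega)+bm=bN_j\big(\weight_\omega(x_j)-w\big)$$
along $E_j$. This is non-negative for all $j$ and zero for some $j$. The
section is also regular on $X_K$. Having no poles in codimension one, it is
regular on the normal scheme $\cX_R$.

\eqref{it:faces} Let $x$ be any divisorial point and let $\xi$ be its center.
Choose a generator $\theta$ of $\cL_m$ at $\xi\in\cX$ and write
$\omega=g\theta$ with $g\in\cO_{\cX_R,\xi}$. Then
$$\weight_\omega(x)=\weight_\theta(x)+v_x(g).$$
By Proposition \ref{prop-dlt}, the first term is non-negative and vanishes
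precisely when $x\in\Sk(\cX)$. The second is non-negative and vanishes
precisely when $\omega(\xi)\neq0$. So $\weight_\omega\geq0$, and its zeros
are the divisorial points of the open faces $\sigma^\circ_\xi$ with
$\omega(\xi)\neq0$. There is at least one such face: the locus in $\cX_s$
where $\omega$ generates $\cL_m$ is open and non-empty, so it contains a
generic point of $\cX_s$. Thus the minimal weight is zero, and the assertion
follows from \eqref{sss:face} by taking closures.
\end{proof}

\begin{theorem}[Nicaise--Xu]\label{thm-ess}
Let $\cX$ be a $dlt$-model of $X$ such that $K_{\cX}+(\cX_s)_{\red}$ is
semi-ample over $\cC$, for instance a good minimal $dlt$-model. Then
$$\Sk(X_K)=\Sk(\cX).$$
More precisely, let $m>0$ be such that $\cL_m$ is invertible, and suppose that
non-zero sections $\omega_1,\ldots,\omega_r$ generate $\cL_m$ above a
neighbourhood of $s$ in $\cC$. Then
$$\Sk(X_K)=\Sk(\cX)=\bigcup_{i=1}^r\Sk(X_K,\omega_i).$$
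\end{theorem}
\begin{proof}
Such $m$ and $\omega_1,\ldots,\omega_r$ exist by semi-ampleness. By
\eqref{sss:KS}, normalizing a form does not change its skeleton, so
Proposition \ref{prop-KS} gives
$$\bigcup_{i=1}^r\Sk(X_K,\omega_i)\subset\Sk(X_K)\subset\Sk(\cX).$$
For each stratum point $\xi$, there is an index $i$ with
$\omega_i(\xi)\neq0$. This form $\omega_i$ is normalized, so that
$\sigma_\xi\subset\Sk(X_K,\omega_i)$ by the same proposition. The faces
$\sigma_\xi$ cover $\Sk(\cX)$, and hence both inclusions are equalities.
\end{proof}

\sss For an arbitrary $dlt$-model, Proposition \ref{prop-KS} shows that
$\Sk(X_K)$ is the union of the faces $\sigma_\xi$ such that $\xi$ lies outside
the stable base locus of $K_{\cX}+D$ on $\cX_R$. Note also that, by Theorem
\ref{thm-ess}, all good minimal $dlt$-models have the same skeleton. This
recovers \cite[3.2.7]{NiXu} without showing that they are crepant birational.

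\sss As an application of their theorem, Nicaise and Xu show that $X_K^{\an}$
admits a strong deformation retraction onto $\Sk(X_K)$ when $X$ is projective
and $K_X$ is semi-ample over $C$ \cite[3.3.5]{NiXu}. That application has
three further inputs: the existence of good minimal models \cite{HX}, the
collapsing of dual complexes along the Minimal Model Program \cite{dFKX}, and
the retraction onto the skeleton of an $snc$-model \cite{thuillier}. It
follows from Theorem \ref{thm-ess} as in \cite{NiXu}, and we claim no
simplification of those inputs.

\end{document}
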